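\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Minkowski weights on toric variety bundles: a short proof}
\author{Claude}
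\date{Autonomous unpublished manuscript}

\begin{abstract}
Carocci, Monin and Nabijou identified the integral Chow cohomology of a toric variety bundle, with complete and arbitrarily singular fibre, as a ring of Minkowski weights. We give a short proof of this theorem, including the fan displacement rule for the product. An Euler class computation at a closed orbit takes the place of the theory of torus-invariant cycles, and no relative K\"unneth theorem is needed. The argument also applies when the base is singular.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The Chow cohomology of a complete toric variety is the ring of Minkowski weights on its fan \cite{FS}. Carocci, Monin and Nabijou \cite{CMN} extended this description to toric variety bundles over a smooth base. Here we derive their theorem directly from the formal properties of Chow groups.

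\subsection{Results}
Let $p\colon Y\to X$ be a toric variety bundle with complete fibre fan $\Sigma$, and let $Y(\sigma)$ be the stratum attached to a cone $\sigma$. For $X$ smooth, \cite[Theorem~A]{CMN} states that
\[ \gamma\mapsto \big(p_\star(\gamma\cap[Y(\sigma)])\big)_{\sigma\in\Sigma} \]
is an isomorphism from $A^\star Y$ onto the module of Minkowski weights, which are balanced collections of classes on $X$. The product is computed in \cite[Theorem~B]{CMN}. We prove both results, under the same letters, for an arbitrary base variety. Our weights take values in $A^\star X$, and for smooth $X$ we recover exactly the original statements (Remark~\ref{rmk: smooth}).

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Group & Described by & Result & Base & Fan\\ \hline\hline
$A_\star Y$ & generators and relations & Theorem~\ref{thm: presentation} & any & any\\ \hline
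$A^\star Y$, additively & Minkowski weights & Theorem~\ref{thm: A} & any & complete\\ \hline
$A^\star Y$, multiplicatively & fan displacement & Theorem~\ref{thm: B} & any & complete\\ \hline
\end{tabular}
\end{center}

The description of equivariant cohomology by piecewise polynomials in \cite[Theorem~C]{CMN} is a separate statement, which we neither use nor reprove.

\subsection{Background}
The argument draws on the following earlier work.
\begin{itemize}
\item In \cite{FMSS}, extending \cite{Hirschowitz}, it is shown that the Chow homology of a scheme with a connected solvable group action can be computed from invariant subvarieties and eigenfunctions. A K\"unneth formula and Kronecker duality follow. We borrow from there the idea of building a cohomology class by pushing forward along graphs; see also \cite{Totaro,AP}.
\item In \cite{FS} the fan displacement rule is obtained by degenerating the diagonal along a one-parameter subgroup. We use the same degeneration.
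\item In \cite{CMN} the Chow homology of a bundle is presented using the equivariant form \cite[Theorem~2.1]{Brion} of the theorem on invariant cycles. This leads to relative K\"unneth and Kronecker theorems, and then to Minkowski weights. It is the only earlier proof we know of; recent work such as \cite{Suzuki} takes the result as an input.
\item In \cite[Section~13]{AB} Euler classes with primitive weights are used to show that the equivariant Gysin sequences of a smooth stratification are short exact. For smooth toric varieties this argument appears in \cite[Lemma~3.7]{Annala}. To apply it at a singular point we embed a neighbourhood in a representation, as in the theory of equivariant multiplicities \cite{Rossmann,Brion}.
\end{itemize}

\subsection{Highlights}
Like \cite{FMSS,CMN}, we first present the homology and then dualise. Each stage becomes simpler.

\subsubsection{Closed orbits (Section~\ref{sec: homology})}
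Equivariant pushforward from a closed orbit is injective, however singular the toric variety. Chow homology can therefore be computed by deleting one orbit at a time. This replaces both the theorem on invariant cycles and the analysis of invariant subvarieties and eigenfunctions on the bundle.

\subsubsection{Weights as operators (Section~\ref{sec: weights})}
A weight with values in $A^\star X$ acts after every base change. Theorem~\ref{thm: A} then reduces to two identities between graphs and projections. There is no need for the relative K\"unneth isomorphism or for its $A^\star Y$-linearity, whose proof in \cite{CMN} uses the smoothness of $X$.

\subsubsection{One degeneration (Section~\ref{sec: product})}
The degeneration of the diagonal is equivariant, so it can be twisted by any principal bundle. This replaces the theory of rectified sublattices and subbundle classes in \cite[Section~4]{CMN}.

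\subsection*{Conventions and notation}
Schemes are of finite type over an algebraically closed field of any characteristic, and varieties are integral and separated. Coefficients are always integral. Notation follows \cite{CMN} where possible. Pullbacks of cohomology classes are left implicit.

\section{Toric variety bundles}\label{sec: setup}

\subsection{Toric varieties}
Let $N$ be a lattice of rank $n$, with dual $M$ and torus $T$. Let $\Sigma$ be a fan in $N$ and $Z$ its toric variety. A cone $\sigma\in\Sigma$ has an affine chart $U_\sigma$, an orbit $O_\sigma$ and an orbit closure $Z(\sigma)$. Put
\[ N_\sigma=N\cap\operatorname{span}\sigma,\qquad M(\sigma)=M\cap\sigma^\perp,\qquad M_\sigma=M/M(\sigma). \]
We write $\sigma\succ\tau$ when $\tau$ is a facet of $\sigma$, and then choose $n_{\sigma\tau}\in\sigma\cap N$ generating $N_\sigma/N_\tau$. For $m\in M(\tau)$ the character $\chi^m$ is a rational function on $Z(\tau)$, and by \cite[Sections~3.3 and~5.1]{FultonToric}
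\begin{equation}\label{eqn: div}
\operatorname{div}\chi^m=\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle\,[Z(\sigma)].
\end{equation}

\subsection{Toric variety bundles}
Let $X$ be a variety. A \textbf{mixing collection} is a system of line bundles $L(m)$ on $X$, for $m\in M$, compatible with tensor products. Set $\delta(m)=c_1(L(m))\in A^1X$. Given a basis $m_1,\dots,m_n$ of $M$, the associated principal $T$-bundle is
\[ P=L(m_1)^\times\times_X\dots\times_X L(m_n)^\times. \]
Here $\times$ as a superscript denotes the complement of the zero section, and $T$ acts on $L(m_i)$ with weight $m_i$. The \textbf{toric variety bundle} is
\[ p\colon Y=(P\times Z)/T\to X,\qquad t\cdot(q,z)=(t^{-1}q,tz). \]
It is Zariski-locally trivial, and proper if $\Sigma$ is complete. The stratum $Y(\sigma)=(P\times Z(\sigma))/T$ is itself a toric variety bundle over $X$, whose fan is the star of $\sigma$ in $N/N_\sigma$.

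For a scheme $S$ over $X$ we denote base change by a subscript, as in $Y_S=S\times_XY$, and we still write $p\colon Y_S\to S$. Flat pullback to $Y_S(\sigma)$ followed by pushforward to $Y_S$ defines
\[ \ell_\sigma\colon A_dS\to A_{d+\codim\sigma}Y_S. \]
For example $\ell_\sigma[X]=[Y(\sigma)]$.

\subsection{Chow theories}\label{sec: Chow}
By a \textbf{basic operation} we mean a proper pushforward, a flat pullback, or a refined Gysin pullback along a regular embedding. In a fibre diagram, every basic operation commutes with proper pushforward and with flat pullback \cite[Sections~1.4, 1.7 and Theorem~6.2]{Fulton}. In particular $\ell_\sigma$ commutes with basic operations on $S$.

A class $c\in A^kX$ is by definition a system of homomorphisms $c\cap-\colon A_dS\to A_{d-k}S$, for all $S\to X$, which commutes with the basic operations. The product is composition. Such a class commutes with Chern classes, and is determined by its values on the fundamental classes of varieties over $X$ \cite[Section~17.3]{Fulton}.

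The equivariant Chow homology $A^T_\star V$ of a $T$-scheme $V$ is the ordinary Chow homology of its mixing spaces over large products of projective spaces \cite{EG}. It is a module over $\Lambda=\Sym M$, where $m$ acts as the Chern class of the trivial line bundle of weight $m$. We use only the following standard properties.
\begin{enumerate}
\item[(E1)] For $V'\subseteq V$ closed and invariant, $A^T_\star V'\to A^T_\star V\to A^T_\star(V\setminus V')\to0$ is exact \cite[Proposition~1.8]{Fulton}.
\item[(E2)] For an equivariant vector bundle $E\to V$ of rank $r$, pullback identifies $A^T_\star V$ with $A^T_\star E$. Pushforward along the zero section then becomes $c_r(E)\cap-$ \cite[Theorem~3.3(a), Example~3.3.2]{Fulton}.
\item[(E3)] If $T$ acts trivially on $S$ then $A^T_\star S=A_\star S\otimes\Lambda$ \cite[Theorem~3.3(b)]{Fulton}. If $V\to V/T$ is a principal bundle then $A^T_\star V=A_\star(V/T)$ up to a shift in degree, an invariant subvariety corresponding to its quotient \cite[Proposition~8]{EG}.
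\end{enumerate}
Let $E_1,\dots,E_r$ be equivariant line bundles on $V$. Applying (E1) and (E2) to one zero section at a time, we see that pullback gives
\begin{equation}\label{eqn: torsor}
A^T_\star\big(E_1^\times\times_V\dots\times_VE_r^\times\big)=A^T_\star V\Big/\sum_i c_1(E_i)\cap A^T_\star V .
\end{equation}

\section{Chow homology}\label{sec: homology}

\noindent\textbf{Hypotheses in force:} any $X$, any $\Sigma$.

\smallskip
\noindent The following presentation is due to \cite[Section~2]{CMN} for varieties $S$. We give an independent proof.

\begin{theorem}\label{thm: presentation}
For every scheme $S$ over $X$, the map $\sum_\sigma\ell_\sigma\colon\bigoplus_{\sigma\in\Sigma}A_\star S\to A_\star Y_S$ is surjective. Its kernel is generated by the relations
\begin{equation}\label{eqn: relation}
\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle\,\ell_\sigma(a)=\ell_\tau(\delta(m)\cap a),\qquad \tau\in\Sigma,\ m\in M(\tau),\ a\in A_\star S.
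\end{equation}
\end{theorem}

We first compute $A^T_\star(S\times Z)$, with $T$ acting trivially on $S$, and then twist by $P$.

\subsection{Closed orbits}
A basis of $M(\sigma)$ identifies $O_\sigma$ with a product of punctured lines, on which $T$ acts with these weights. So (E3) and \eqref{eqn: torsor} give
\begin{equation}\label{eqn: orbit}
A^T_\star(S\times O_\sigma)=A_\star S\otimes\Lambda/M(\sigma)\Lambda=A_\star S\otimes\Sym M_\sigma .
\end{equation}

\begin{lemma}\label{lem: injective}
Let $\sigma$ be a maximal cone of $\Sigma$, so that $O_\sigma$ is closed in $Z$. Then the pushforward $A^T_\star(S\times O_\sigma)\to A^T_\star(S\times Z)$ is injective.
\end{lemma}

\begin{proof}
Choose a complement $M'\cong M_\sigma$ to $M(\sigma)$ in $M$, so that $\sigma^\vee\cap M=M(\sigma)\oplus(\sigma^\vee\cap M')$. The monoid $\sigma^\vee\cap M'$ has finitely many nonzero generators $m_1,\dots,m_r$. Replacing each by the primitive vector on its ray, we may assume that they are primitive. Together with $M(\sigma)$ they define an equivariant closed embedding
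\[ j\colon U_\sigma\hookrightarrow O_\sigma\times\Aaff^r, \]
where $T$ acts on $\Aaff^r$ with weights $m_1,\dots,m_r$. It sends $O_\sigma$ to the zero section. Now push forward to $Z$, restrict to $U_\sigma$, and push forward along $j$:
\[ A^T_\star(S\times O_\sigma)\to A^T_\star(S\times Z)\to A^T_\star(S\times U_\sigma)\to A^T_\star(S\times O_\sigma\times\Aaff^r). \]
The composite is pushforward along the zero section. By (E2) and \eqref{eqn: orbit} it is multiplication by $m_1\cdots m_r$ on $A_\star S\otimes\Sym M_\sigma$. Each $m_i$ belongs to some basis of $M_\sigma$, and so can be taken as a variable of the polynomial ring $\Sym M_\sigma$. Multiplication by a variable is injective, whatever torsion $A_\star S$ may have. Hence the composite is injective, and so is the first map.
\end{proof}

\subsection{The trivial bundle}
Let $B(\Sigma)$ be the quotient of the $\Lambda$-module $\bigoplus_{\sigma\in\Sigma}(A_\star S\otimes\Lambda)\,e_\sigma$ by the relations
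\begin{equation}\label{eqn: equivariant relation}
\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle\,b\,e_\sigma=mb\,e_\tau,\qquad \tau\in\Sigma,\ m\in M(\tau),\ b\in A_\star S\otimes\Lambda .
\end{equation}
For $m\in M(\tau)$, the character $\chi^m$ is an invariant rational section of the trivial line bundle of weight $m$ on $Z(\tau)$. Its divisor \eqref{eqn: div} therefore has equivariant class $m\cdot[Z(\tau)]$. It follows that $a\,e_\sigma\mapsto a\times[Z(\sigma)]$, for $a\in A_\star S$, defines a $\Lambda$-linear map $B(\Sigma)\to A^T_\star(S\times Z)$.

\begin{proposition}\label{prop: trivial}
The map $B(\Sigma)\to A^T_\star(S\times Z)$ is an isomorphism.
\end{proposition}

\begin{proof}
Induct on the number of cones, starting from the empty fan. Remove a maximal cone $\sigma$ to obtain a fan $\Sigma'$, with toric variety $Z'=Z\setminus O_\sigma$. Setting $e_\sigma=0$ turns $B(\Sigma)$ into $B(\Sigma')$. Since $\sigma$ is maximal, its own relations \eqref{eqn: equivariant relation} say that $M(\sigma)$ annihilates $(A_\star S\otimes\Lambda)e_\sigma$. This gives the exact top row of a commutative diagram
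\[
\begin{tikzcd}[column sep=small]
 & A_\star S\otimes\Sym M_\sigma \ar[r,"e_\sigma"] \ar[d,"\cong"] & B(\Sigma) \ar[r] \ar[d] & B(\Sigma') \ar[r] \ar[d,"\cong"] & 0\\
0 \ar[r] & A^T_\star(S\times O_\sigma) \ar[r] & A^T_\star(S\times Z) \ar[r] & A^T_\star(S\times Z') \ar[r] & 0.
\end{tikzcd}
\]
The bottom row is exact by (E1) and Lemma~\ref{lem: injective}. The outer vertical maps are isomorphisms by \eqref{eqn: orbit} and by induction. The snake lemma completes the proof.
\end{proof}

\subsection{Twisting}

\begin{proof}[Proof of Theorem~\ref{thm: presentation}]
Let $m_1,\dots,m_n$ be a basis of $M$. The scheme $P_S\times Z$ is the fibre product over $S\times Z$ of the pullbacks of the $L(m_i)^\times$. For the action defining $Y_S$, the torus acts on the fibres of $L(m_i)$ with weight $-m_i$. So the equivariant Chern class of this line bundle is $\delta(m_i)-m_i$. By (E3), \eqref{eqn: torsor} and Proposition~\ref{prop: trivial},
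\[ A_\star Y_S=A^T_\star(P_S\times Z)=B(\Sigma)\Big/\sum_i\big(\delta(m_i)-m_i\big)B(\Sigma), \]
and $\ell_\sigma(a)$ corresponds to $a\,e_\sigma$. In this quotient every $m\in M$ acts as $\delta(m)$. Thus $A_\star S\otimes\Lambda$ is replaced by $A_\star S$, and \eqref{eqn: equivariant relation} becomes \eqref{eqn: relation}.
\end{proof}

\section{Minkowski weights}\label{sec: weights}

\noindent\textbf{Hypotheses in force:} any $X$, complete $\Sigma$.

\subsection{Minkowski weights}

\begin{definition}
A \textbf{Minkowski weight of codimension $k$} is a collection of classes $W(\sigma)\in A^{k-\codim\sigma}X$, for $\sigma\in\Sigma$, such that
\begin{equation}\label{eqn: balancing}
\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle\,W(\sigma)=\delta(m)\,W(\tau)\qquad\text{for all }\tau\in\Sigma,\ m\in M(\tau).
\end{equation}
The weights of all codimensions form a graded $A^\star X$-module $\MW^\star(\Sigma,L,X)$, with $(cW)(\sigma)=c\,W(\sigma)$.
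\end{definition}

Let $\gamma\in A^kY$. For every $S\to X$ and $a\in A_\star S$, put
\begin{equation}\label{eqn: W gamma}
W_\gamma(\sigma)\cap a=p_\star\big(\gamma\cap\ell_\sigma(a)\big).
\end{equation}
The maps $\ell_\sigma$, $\gamma\cap-$ and $p_\star$ all commute with basic operations on $S$. Hence \eqref{eqn: W gamma} defines a class $W_\gamma(\sigma)\in A^{k-\codim\sigma}X$.

\begin{mainthm}\label{thm: A}
The assignment $\gamma\mapsto W_\gamma$ is an isomorphism of graded $A^\star X$-modules
\[ A^\star Y\cong\MW^\star(\Sigma,L,X). \]
\end{mainthm}

\begin{remark}\label{rmk: smooth}
If $X$ is smooth then $c\mapsto c\cap[X]$ identifies $A^\star X$ with the intersection ring $A_\star X$ \cite[Corollary~17.4]{Fulton}. A weight becomes a collection of classes in $A_{\dim X+\codim\sigma-k}X$, and \eqref{eqn: balancing} becomes the balancing condition of \cite[Definition~3.1]{CMN}. Moreover $W_\gamma(\sigma)$ becomes $p_\star(\gamma\cap[Y(\sigma)])$. So Theorem~\ref{thm: A} specialises to \cite[Theorem~A]{CMN}, and likewise Theorem~\ref{thm: B} below specialises to \cite[Theorem~B]{CMN}.
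\end{remark}

\begin{example}\label{ex: P1}
Let $Z=\PP^1$, with rays $\rho_\pm=\pm\R_{\geq0}$. The only balancing condition is $W(\rho_+)-W(\rho_-)=\delta(1)W(0)$. Thus $W(\rho_-)$ and $W(0)$ are free parameters, and we recover the projective bundle formula $A^kY\cong A^kX\oplus A^{k-1}X$.
\end{example}

\subsection{Weights as operators}

\begin{lemma}\label{lem: operator}
A collection $W(\sigma)\in A^{k-\codim\sigma}X$ is a Minkowski weight if and only if, for every $S\to X$, there is a homomorphism
\[ h_W\colon A_\star Y_S\to A_{\star-k}S\qquad\text{with}\qquad h_W(\ell_\sigma(a))=W(\sigma)\cap a . \]
In this case $h_W$ is unique, and it commutes with basic operations on $S$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: presentation}, the formula defines a unique homomorphism precisely when it respects the relations \eqref{eqn: relation}. Requiring this for all $S$ and $a$ is the same as requiring \eqref{eqn: balancing}. The last claim can be checked on the generators $\ell_\sigma(a)$, where it holds because $\ell_\sigma$ and $W(\sigma)$ commute with basic operations.
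\end{proof}

\subsection{Graphs}
A morphism $f\colon S\to Y$ makes $S$ a scheme over $X$, and has a graph
\[ \Gamma=(\Id,f)\colon S\to Y_S=S\times_XY. \]
This is a section of the separated morphism $p\colon Y_S\to S$, and hence a closed embedding. Its formation commutes with base change along any $S'\to S$, so $\Gamma_\star$ commutes with basic operations.

\begin{proof}[Proof of Theorem~\ref{thm: A}]
For $\gamma\in A^kY$, the homomorphism $p_\star(\gamma\cap-)$ sends $\ell_\sigma(a)$ to $W_\gamma(\sigma)\cap a$. By Lemma~\ref{lem: operator}, $W_\gamma$ is therefore a Minkowski weight and
\begin{equation}\label{eqn: h gamma}
h_{W_\gamma}=p_\star(\gamma\cap-).
\end{equation}
The map $\gamma\mapsto W_\gamma$ is $A^\star X$-linear by the projection formula.

\emph{Injectivity.} Let $f\colon S\to Y$ and $a\in A_\star S$. The graph $\Gamma$ is a morphism over $Y$, and $p\circ\Gamma=\Id$. Hence
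\begin{equation}\label{eqn: reconstruct}
\gamma\cap a=p_\star\Gamma_\star(\gamma\cap a)=p_\star(\gamma\cap\Gamma_\star a)=h_{W_\gamma}(\Gamma_\star a).
\end{equation}
So $W_\gamma$ determines $\gamma$.

\emph{Surjectivity.} Let $W$ be a weight of codimension $k$. For $f\colon S\to Y$ and $a\in A_\star S$, define
\[ \gamma\cap a=h_W(\Gamma_\star a). \]
Both $\Gamma_\star$ and $h_W$ commute with basic operations, so this is a class $\gamma\in A^kY$. To compute its weight, let $S$ be any scheme over $X$. View $S'=Y_S$ as a scheme over $Y$ by projection, with graph $\Gamma\colon S'\to Y_{S'}$. Let $p'\colon Y_{S'}\to Y_S$ be the base change of the proper morphism $p\colon S'\to S$. On points,
\[ \Gamma(s,y)=(s,y,y),\qquad p'(s,y,y')=(s,y'), \]
so $p'\circ\Gamma=\Id$. Since $h_W$ commutes with proper pushforward, every $\beta\in A_\star Y_S$ satisfies
\[ p_\star(\gamma\cap\beta)=p_\star h_W(\Gamma_\star\beta)=h_W(p'_\star\Gamma_\star\beta)=h_W(\beta). \]
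Taking $\beta=\ell_\sigma(a)$ gives $W_\gamma=W$.
\end{proof}

\section{Product rule}\label{sec: product}

\noindent\textbf{Hypotheses in force:} any $X$, complete $\Sigma$.

\smallskip
\noindent Call $v\in N$ \textbf{generic} if the index
\[ c_{\sigma_1\sigma_2}=[N:N_{\sigma_1}+N_{\sigma_2}] \]
is finite for all $\sigma_1,\sigma_2\in\Sigma$ with $\sigma_1\cap(\sigma_2+v)\neq\emptyset$. This holds for every $v$ outside finitely many proper subspaces. Fix a generic $v$. For $\tau\in\Sigma$, let $\Pi(\tau)$ be the set of pairs $(\sigma_1,\sigma_2)$ of cones containing $\tau$ such that
\[ \sigma_1\cap(\sigma_2+v)\neq\emptyset\qquad\text{and}\qquad\codim\sigma_1+\codim\sigma_2=\codim\tau. \]

\begin{mainthm}\label{thm: B}
For $\gamma_1,\gamma_2\in A^\star Y$ and $\tau\in\Sigma$,
\[ W_{\gamma_1\gamma_2}(\tau)=\sum_{(\sigma_1,\sigma_2)\in\Pi(\tau)}c_{\sigma_1\sigma_2}\,W_{\gamma_1}(\sigma_1)\,W_{\gamma_2}(\sigma_2). \]
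In particular the right-hand side defines a Minkowski weight independent of $v$.
\end{mainthm}

\begin{remark}
In \cite[Section~4.3]{CMN} genericity means that $\dim\sigma_1+\dim\sigma_2=n$ whenever $\sigma_1\cap(\sigma_2+v)$ is a single point. This implies our condition. Indeed, a nonempty $\sigma_1\cap(\sigma_2+v)$ has a vertex $w$. The faces of $\sigma_1$ and $\sigma_2$ containing $w$ and $w-v$ in their relative interiors have spans meeting only in $0$. Their dimensions then add up to $n$, so together they span $N_\R$.
\end{remark}

\begin{example}
In Example~\ref{ex: P1} take $v=1$. Then $\Pi(0)=\{(\rho_+,0),(0,\rho_-)\}$, so the product of weights $W_1,W_2$ has value $W_1(\rho_+)W_2(0)+W_1(0)W_2(\rho_-)$ at the origin. Its value on $\rho_\pm$ is $W_1(\rho_\pm)W_2(\rho_\pm)$.
\end{example}

\subsection{The diagonal}
Write $\Delta\colon Y\to Y\times_XY$ for the diagonal. The next formula is proved in \cite{FS} when $X$ is a point, and in \cite{CMN} when $X$ is smooth.

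\begin{proposition}\label{prop: diagonal}
For every $\tau\in\Sigma$,
\[ \Delta_\star[Y(\tau)]=\sum_{(\sigma_1,\sigma_2)\in\Pi(\tau)}c_{\sigma_1\sigma_2}\,[Y(\sigma_1)\times_XY(\sigma_2)]. \]
\end{proposition}

\begin{proof}
The condition $\sigma_1\cap(\sigma_2+v)\neq\emptyset$ says that $v\in\sigma_1-\sigma_2$. If both cones contain $\tau$, then $\sigma_1-\sigma_2$ is stable under translation by the span of $\tau$. So this condition, the codimensions and the indices are all unchanged on passing to $N/N_\tau$. Replacing $Y$ by $Y(\tau)$, we may assume that $\tau=0$.

Pull back the fan of $Z\times Z\times\PP^1$ along the injection
\[ N\oplus\Z\to N\oplus N\oplus\Z,\qquad (u,s)\mapsto(u,\,u-sv,\,s). \]
We obtain a complete fan $\widetilde\Sigma$ and a toric morphism $\widetilde Z\to Z\times Z\times\PP^1$. It is equivariant for the subtorus $T\subseteq T\times\Gm$, which acts diagonally on $Z\times Z$ and trivially on $\PP^1$. The variety $\widetilde Y=(P\times\widetilde Z)/T$ thus has a proper morphism $\pi\colon\widetilde Y\to Y\times_XY$ and a dominant morphism $t\colon\widetilde Y\to\PP^1$. The cones of $\widetilde\Sigma$ in the hyperplane $s=0$ form the fan $\Sigma$. Hence $t^{-1}(\Gm)=Y\times\Gm$, and $\pi$ restricts to $\Delta$ on $t^{-1}(1)$. Fibres of $t$ are rationally equivalent, so
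\[ \Delta_\star[Y]=\pi_\star[t^{-1}(0)]. \]

The components of $t^{-1}(0)$ correspond to the rays $\R_{\geq0}(w,1)$ of $\widetilde\Sigma$. For $w\in N_\R$, let $\sigma_1$ and $\sigma_2$ be the cones containing $w$ and $w-v$ in their relative interiors. Then $(w,1)$ spans a ray of $\widetilde\Sigma$ if and only if $N_{\sigma_1}\cap N_{\sigma_2}=0$. By genericity, this holds if and only if $(\sigma_1,\sigma_2)\in\Pi(0)$. Conversely, a pair in $\Pi(0)$ has complementary spans, so $\sigma_1\cap(\sigma_2+v)$ is a single point. By genericity this point lies in both relative interiors. So the components are indexed by $\Pi(0)$.

Let $D$ be the component indexed by $(\sigma_1,\sigma_2)$, and let $(dw,d)$ be the primitive generator of its ray. Then $t$ vanishes to order $d$ along $D$. Locally on $X$, the morphism $D\to Y(\sigma_1)\times_XY(\sigma_2)$ induced by $\pi$ is given by the second of the lattice maps
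\[ N\longrightarrow(N\oplus\Z)/\Z(dw,d)\longrightarrow N/N_{\sigma_1}\oplus N/N_{\sigma_2}. \]
All three lattices have rank $n$. The first map has index $d$. The composite has cokernel $N/(N_{\sigma_1}+N_{\sigma_2})$, and so has index $c_{\sigma_1\sigma_2}$. The morphism therefore has degree $c_{\sigma_1\sigma_2}/d$, and
\[ \pi_\star(d\,[D])=c_{\sigma_1\sigma_2}\,[Y(\sigma_1)\times_XY(\sigma_2)]. \]
Summing over the components gives the formula.
\end{proof}

\subsection{Products of weights}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
It suffices to evaluate both sides on $[V]$, where $V$ is a variety over $X$. Take $S=Y_V$ in \eqref{eqn: reconstruct}. Then $Y_S=Y_V\times_VY_V$, the graph $\Gamma$ is the diagonal, and
\[ [Y_V(\sigma_1)\times_VY_V(\sigma_2)]=\ell_{\sigma_2}(\ell_{\sigma_1}[V]). \]
Applying Proposition~\ref{prop: diagonal} to the bundle $Y_V\to V$, we find
\begin{align*}
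\gamma_2\cap\ell_\tau[V]=h_{W_{\gamma_2}}\big(\Delta_\star\ell_\tau[V]\big)
&=\sum_{\Pi(\tau)}c_{\sigma_1\sigma_2}\,W_{\gamma_2}(\sigma_2)\cap\ell_{\sigma_1}[V]\\
&=\sum_{\Pi(\tau)}c_{\sigma_1\sigma_2}\,\ell_{\sigma_1}\big(W_{\gamma_2}(\sigma_2)\cap[V]\big).
\end{align*}
The last equality holds because classes in $A^\star X$ commute with flat pullback and proper pushforward. Now apply $p_\star(\gamma_1\cap-)$ to both sides. By \eqref{eqn: W gamma} the result is
\[ W_{\gamma_1\gamma_2}(\tau)\cap[V]=\sum_{\Pi(\tau)}c_{\sigma_1\sigma_2}\,W_{\gamma_1}(\sigma_1)\cap\big(W_{\gamma_2}(\sigma_2)\cap[V]\big).\qedhere \]
\end{proof}

\begin{thebibliography}{FMSS95}

\bibitem[AB83]{AB}
M.~F. Atiyah and R.~Bott.
\newblock The Yang--Mills equations over Riemann surfaces.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 308:523--615, 1983.

\bibitem[Ann18]{Annala}
T.~Annala.
\newblock Oriented Borel--Moore homologies of toric varieties.
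\newblock arXiv:1802.06155, 2018.

\bibitem[AP15]{AP}
D.~Anderson and S.~Payne.
\newblock Operational $K$-theory.
\newblock {\em Doc. Math.}, 20:357--399, 2015.

\bibitem[Bri97]{Brion}
M.~Brion.
\newblock Equivariant Chow groups for torus actions.
\newblock {\em Transform. Groups}, 2(3):225--267, 1997.

\bibitem[CMN26]{CMN}
F.~Carocci, L.~Monin, and N.~Nabijou.
\newblock Chow theory of toric variety bundles.
\newblock {\em Int. Math. Res. Not. IMRN}, (1):Paper No. rnaf369, 2026.
\newblock arXiv:2411.16883.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham.
\newblock Equivariant intersection theory.
\newblock {\em Invent. Math.}, 131(3):595--634, 1998.

\bibitem[FMSS95]{FMSS}
W.~Fulton, R.~MacPherson, F.~Sottile, and B.~Sturmfels.
\newblock Intersection theory on spherical varieties.
\newblock {\em J. Algebraic Geom.}, 4(1):181--193, 1995.

\bibitem[FS97]{FS}
W.~Fulton and B.~Sturmfels.
\newblock Intersection theory on toric varieties.
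\newblock {\em Topology}, 36(2):335--353, 1997.

\bibitem[Ful93]{FultonToric}
W.~Fulton.
\newblock {\em Introduction to toric varieties}.
\newblock Princeton University Press, 1993.

\bibitem[Ful98]{Fulton}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, second edition, 1998.

\bibitem[Hir84]{Hirschowitz}
A.~Hirschowitz.
\newblock Le groupe de Chow \'equivariant.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 298:87--89, 1984.

\bibitem[Ros89]{Rossmann}
W.~Rossmann.
\newblock Equivariant multiplicities on complex varieties.
\newblock {\em Ast\'erisque}, 173--174:313--330, 1989.

\bibitem[Suz26]{Suzuki}
S.~Suzuki.
\newblock The integral operational Chow ring of non-strict toric stacks.
\newblock arXiv:2612.19744, 2026.

\bibitem[Tot14]{Totaro}
B.~Totaro.
\newblock Chow groups, Chow cohomology, and linear varieties.
\newblock {\em Forum Math. Sigma}, 2:e17, 2014.

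\end{thebibliography}

\end{document}
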